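\documentclass[12pt,a4paper]{amsart}

\usepackage{hyperref}
\usepackage{amssymb}

\let\mod=\undefined
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
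\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\title[Module varieties over quasi-tilted algebras]%
{A short proof of regularity in codimension one \\ for components of
module varieties \\ over quasi-tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{quasi-tilted algebra, module variety, irreducible component,
regularity in codimension one}

\subjclass[2020]{16G20, 14B05, 14L30}

\begin{document}

\begin{abstract}
Bobi\'nski proved that, for the dimension vector of an indecomposable
module over a tame quasi-tilted algebra, the irreducible components of
the module variety are regular in codimension one. We give a short
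proof which uses no classification results. It works for every
quasi-tilted algebra and every dimension vector.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of arbitrary
characteristic. Algebras and modules have finite dimension over $k$.
Varieties may be reducible, and their locally closed subsets always
carry the reduced structure. A property holds for a general point of
an irreducible variety if it holds on a nonempty open subset.

\section*{Introduction and the main result}

The modules of dimension vector $\bd$ over an algebra $\Lambda$ are
parametrized by an affine variety
$\mod_\Lambda (\bd)$~\eqref{subsect_variety}. For a hereditary algebra
this is just an affine space. Already for a quasi-tilted
algebra~\eqref{subsect_quasitilted} it can be reducible and singular,
and one would like to know how singular its irreducible components can
be.

Suppose that $\Lambda$ is tame and quasi-tilted, and that $\bd$ is the
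dimension vector of an indecomposable module. Bobi\'nski and
Skowro\'nski~\cite{BS1, BS2} showed that $\mod_\Lambda (\bd)$ either is
irreducible and normal or has two irreducible components, and they
described when the latter happens. Bobi\'nski and Zwara~\cite{BZ}
established normality of the components which are orbit closures of
indecomposable directing modules. Building on these results,
Bobi\'nski~\cite{Bob2} proved that all the components are regular in
codimension one. His proof treats one by one the four kinds of
components occurring in the reducible cases. It also relies on Zwara's
description of degenerations~\cite{Zw1} and on estimates of tangent
spaces from~\cite{Zw2, Bob1}. Outside the tame case, regularity in
codimension one has been obtained for particular components, such as
the orbit closures of directing modules~\cite{Bob1} and of canonical
tilting modules over strict shod algebras~\cite{Bob3}.

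We give a single argument which needs none of these results and proves
the following.

\begin{theorem} \label{theorem_main}
For every quasi-tilted algebra $\Lambda$ and every dimension vector
$\bd$, all irreducible components of $\mod_\Lambda (\bd)$ are regular
in codimension one.
\end{theorem}

In~\cite{Bob2} tameness is assumed in the abstract and used in the
proof, but it is absent from the displayed statement of the main
theorem. Theorem~\ref{theorem_main} covers both readings. We are not
aware of an earlier proof in this generality.

The orbit closure of a module without self-extensions is an
irreducible component~\cite[II.2.7]{Kr}, so the corollary drawn
in~\cite{Bob2} generalizes as well.

\begin{corollary}
If $X$ is a module over a quasi-tilted algebra $\Lambda$ and
$\Ext_\Lambda^1 (X, X) = 0$, then the orbit closure of $X$ is regular
in codimension one.
\end{corollary}

Here is the idea of the proof. Every module is a direct sum
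$U \oplus V$ with $\pd_\Lambda U \leq 1$, $\id_\Lambda V \leq 1$ and
$\Hom_\Lambda (V, U) = 0 = \Ext_\Lambda^1 (U, V)$. Near $U \oplus V$
the module variety is, up to a smooth morphism, a family of vector
spaces of extensions over a smooth base. It follows that a component
has at most two branches along an invariant divisor, and that each of
them is generically a vector bundle over a smooth variety. A
computation with one projective resolution shows that the two branches
never belong to the same component.

Several ingredients are borrowed. Splitting a general point of a
divisor as above, and passing to the locus where
$\dim_k \Ext_\Lambda^1 (V, U)$ is constant, are ideas
of~\cite{Bob1, Bob2}. Bundles of extensions were used by
Bongartz~\cite{Bon2} and by Crawley-Boevey and Schr\"oer~\cite{CBS}.
The computation in Lemma~\ref{lemma_smooth} is the one behind
\cite[Theorem~1.3(iii)]{CBS}. Singling out a component by means of a
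fixed test module also occurs, for one family of algebras, in the last
step of~\cite{Bob2}. What we add is the determination of the branches
and their separation by Lemma~\ref{lemma_drop}.

Sections~\ref{sect_algebras} and~\ref{sect_varieties} contain the
homological lemma and the standard facts we use. The local model is
set up in Section~\ref{sect_extensions} and applied in
Section~\ref{sect_proof}. Our general references are~\cite{ASS} for
representation theory and~\cite[\S 17]{EGA} for smooth morphisms.

\section{Preliminaries on quasi-tilted algebras} \label{sect_algebras}

\subsection{}
As usual we assume that $\Lambda = k \Delta / \langle \frakR \rangle$,
where $\Delta$ is a finite quiver with vertex set $\Delta_0$ and arrow
set $\Delta_1$, and $\frakR$ is a minimal set of relations generating
an admissible ideal. An arrow or a relation $\rho$ starts at $s_\rho$
and ends at $t_\rho$. We view modules as representations
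$M = (M_x, M_\alpha)$ of $\Delta$ with $M_\rho = 0$ for all
$\rho \in \frakR$. The dimension vector of $M$ is
$\bdim M = (\dim_k M_x) \in \bbN^{\Delta_0}$. We abbreviate
\[
[M, N] = [M, N]^0 = \dim_k \Hom_\Lambda (M, N), \qquad
[M, N]^n = \dim_k \Ext_\Lambda^n (M, N).
\]

\subsection{} \label{subsect_quasitilted}
From now on $\Lambda$ is quasi-tilted. This means that
$\gldim \Lambda \leq 2$ and that every indecomposable module has
projective or injective dimension at most $1$. For indecomposable
modules $X$ and $Y$, one calls $X$ a predecessor of $Y$, and $Y$ a
successor of $X$, if a chain of nonzero maps between indecomposable
modules leads from $X$ to $Y$. Let $\calL$ be the class of
indecomposable modules all of whose predecessors have projective
dimension at most $1$. Let $\calR$ be the class of those all of whose
successors have injective dimension at most $1$. We need two basic
results of Happel, Reiten and Smal\o:
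\begin{itemize}
\item
$\Delta$ has no oriented cycles~\cite[Proposition~III.1.1]{HRS};
\item
every indecomposable module lies in $\calL$ or in
$\calR$~\cite[Section~II.1]{HRS} (see also~\cite[Theorem]{CL}).
\end{itemize}

\subsection{} \label{subsect_separated}
We call a pair $(U, V)$ of modules \emph{separated} if
\[
\pd_\Lambda U \leq 1, \qquad \id_\Lambda V \leq 1, \qquad
[V, U] = 0, \qquad [U, V]^1 = 0.
\]
Every module $M$ is isomorphic to $U \oplus V$ for a separated pair
$(U, V)$. To see this, decompose $M$ into indecomposable summands, and
let $U$ be the sum of those in $\calL$ and $V$ the sum of the others.
The first two conditions hold by~\eqref{subsect_quasitilted}. Since
$\calL$ is closed under predecessors, $[V, U] = 0 = [V, \tau U]$, where
$\tau$ is the Auslander--Reiten translation. The Auslander--Reiten
formula now gives $[U, V]^1 = 0$.

\begin{lemma} \label{lemma_drop}
For every dimension vector $\bd'$ there is a module $Q$ with the
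following property. Let $U$ and $U'$ be modules of dimension vector
$\bd'$ and projective dimension at most $1$, and let $V$ be a module
with $[V, U] = 0 = [V, U']^1$. Then
\[
[N, Q]^2 < [V, Q]^2
\]
for every nonsplit exact sequence $\xi : 0 \to U \to N \to V \to 0$.
\end{lemma}

\begin{proof}
The projective module $P = \bigoplus_{x \in \Delta_0}
(\Lambda x)^{d_x'}$ maps onto every module of dimension vector $\bd'$.
For $U$ and $U'$ the kernels are projective of dimension vector
$\bdim P - \bd'$. As $\Delta$ has no oriented cycles, projective
modules are determined by their dimension vectors. Hence we have exact
sequences
\[
\eta : 0 \to Q \to P \to U \to 0 \qquad \text{and} \qquad
\eta' : 0 \to Q \to P \to U' \to 0,
\]
where $Q$ depends only on $\bd'$. From $\eta'$ and $[V, U']^1 = 0$ we
get $[V, P]^1 \leq [V, Q]^1$. From $\eta$ and $[V, U] = 0$ we get the
exact sequence
\[
0 \to \Ext_\Lambda^1 (V, Q) \to \Ext_\Lambda^1 (V, P) \to
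\Ext_\Lambda^1 (V, U) \xrightarrow{\eta \circ -}
\Ext_\Lambda^2 (V, Q).
\]
By the inequality, the injection on the left is bijective. So the map
on the right is injective, and the Yoneda product $\eta \circ \xi$ is
nonzero. Finally, $\xi$ yields the exact sequence
\[
\Ext_\Lambda^1 (U, Q) \xrightarrow{- \circ \xi} \Ext_\Lambda^2 (V, Q)
\to \Ext_\Lambda^2 (N, Q) \to \Ext_\Lambda^2 (U, Q) = 0,
\]
and we have just seen that its first map does not vanish on $\eta$.
\end{proof}

\section{Module varieties} \label{sect_varieties}

\subsection{} \label{subsect_variety}
For $\bd \in \bbN^{\Delta_0}$, the variety $\mod_\Lambda (\bd)$
consists of the tuples $M = (M_\alpha)_{\alpha \in \Delta_1}$ of
$d_{t_\alpha} \times d_{s_\alpha}$ matrices which satisfy the relations
in $\frakR$. The connected group $\GL (\bd) = \prod_x \GL_{d_x} (k)$
acts on it by $(g M)_\alpha = g_{t_\alpha} M_\alpha g_{s_\alpha}^{-1}$,
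and the orbits are the isomorphism classes. An irreducible variety is
regular in codimension one if its singular locus has no component of
codimension one.

The functions $(M, N) \mapsto [M, N]^n$ are upper semicontinuous on
products of module varieties. Indeed, the groups
$\Ext_\Lambda^n (M, N)$ are the cohomology of the standard complex
with terms $\Hom_k (\Lambda^{\otimes n} \otimes M, N)$, whose
differentials depend polynomially on $(M, N)$.

\subsection{} \label{subsect_cocycles}
Let $U \in \mod_\Lambda (\bd')$ and $V \in \mod_\Lambda (\bd'')$. For a
tuple $Z = (Z_\alpha)$ of $d_{t_\alpha}' \times d_{s_\alpha}''$
matrices consider the representation $N$ of $\Delta$ given by
\begin{equation} \label{eq_block}
N_\alpha =
\begin{bmatrix}
U_\alpha & Z_\alpha \\ 0 & V_\alpha
\end{bmatrix}.
\end{equation}
Write $Z_\rho$ for the upper right block of $N_\rho$. It is linear in
$Z$, since a path $\alpha_1 \cdots \alpha_n$ contributes
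$\sum_j U_{\alpha_1} \cdots U_{\alpha_{j - 1}} Z_{\alpha_j}
V_{\alpha_{j + 1}} \cdots V_{\alpha_n}$. Let $\bbZ (V, U)$ be the space
of all $Z$ with $Z_\rho = 0$ for $\rho \in \frakR$. Each such $Z$
defines an exact sequence $0 \to U \to N \to V \to 0$ of
$\Lambda$-modules. This gives the standard isomorphism
$\bbZ (V, U) / \bbB (V, U) \simeq \Ext_\Lambda^1 (V, U)$
(see~\cite[2.1]{Bon2}), where $\bbB (V, U)$ is the image of the map
\[
\prod_{x \in \Delta_0} \Hom_k (V_x, U_x) \to \bbZ (V, U), \qquad
h \mapsto (U_\alpha h_{s_\alpha} - h_{t_\alpha} V_\alpha).
\]
The kernel of this map is $\Hom_\Lambda (V, U)$.

If the sequence does not split, then the identity of $V$ does not lift
to $N$, and left exactness of $\Hom$ gives
\begin{equation} \label{eq_end}
[N, N] \leq [U \oplus V, N] < [U \oplus V, U \oplus V].
\end{equation}

\subsection{} \label{subsect_projone}
Let $\calP (\bd)$ and $\calI (\bd)$ be the subsets of
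$\mod_\Lambda (\bd)$ formed by the modules of projective, respectively
injective, dimension at most $1$. Since $\Delta$ has no oriented
cycles, they are open, and irreducible if nonempty,
by~\cite[Proposition~3.1]{BaS} and its dual.

They are also smooth, by the following well-known count. Put
$a = \sum_{\alpha \in \Delta_1} d_{s_\alpha} d_{t_\alpha} -
\sum_{\rho \in \frakR} d_{s_\rho} d_{t_\rho}$. By Krull's theorem every
irreducible component of $\mod_\Lambda (\bd)$ has dimension at least
$a$. The tangent space at $M$ is contained in $\bbZ (M, M)$, and
\[
\dim_k \bbZ (M, M) = \sum_{x \in \Delta_0} d_x^2 - [M, M] + [M, M]^1
= a + [M, M]^2.
\]
The second equality is Bongartz's formula for the Euler form of an
algebra of global dimension at most $2$ without oriented
cycles~\cite[Proposition~2.2]{Bon1}. On $\calP (\bd)$ and
$\calI (\bd)$ we have $[M, M]^2 = 0$, and smoothness follows.

\section{Varieties of extensions} \label{sect_extensions}

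\subsection{} \label{subsect_model}
Fix dimension vectors $\bd'$ and $\bd''$, and put $\bd = \bd' + \bd''$
and $m = \sum_x d_x' d_x''$. Let $\calB$ be the set of separated pairs
in $\mod_\Lambda (\bd') \times \mod_\Lambda (\bd'')$, which we assume to
be nonempty. It is open in $\calP (\bd') \times \calI (\bd'')$, hence
smooth and irreducible by~\eqref{subsect_projone}.

Let $\calE \subseteq \mod_\Lambda (\bd)$ be the locally closed set of
all modules $N$ of the form~\eqref{eq_block} with $(U, V) \in \calB$,
and let $\pi : \calE \to \calB$ send $N$ to $(U, V)$. We identify
$\calB$ with the subset of $\calE$ where $Z = 0$, so that
$\pi (N) = U \oplus V$. The fibre of $\pi$ over $(U, V)$ is the vector
space $\bbZ (V, U)$, of dimension $m + [V, U]^1$. Therefore $\pi$ is a
vector bundle over every locally closed subset of $\calB$ on which
$[V, U]^1$ is constant.

The subspaces $\bbB (V, U)$ are the images of a family of injective
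linear maps, so they form a vector bundle $\calS$ of rank $m$ over
$\calB$. Thus $\calS$, the set of split extensions, is a smooth
irreducible closed subset of $\calE$. For $\calC \subseteq \calB$ we
write $\calS_\calC = \calS \cap \pi^{-1} (\calC)$.

\subsection{} \label{subsect_cone}
Let $\calX$ be a closed $\GL (\bd)$-invariant subset of
$\mod_\Lambda (\bd)$ and $\calW$ an irreducible component of
$\calX \cap \calE$. The block upper triangular elements of $\GL (\bd)$
form a connected group which preserves $\calX \cap \calE$, hence also
$\calW$. Using this group we can, without changing $(U, V)$, multiply
$Z$ by any nonzero scalar and add to it any element of $\bbB (V, U)$.
As $\calW$ is closed in $\calE$, it follows that
\begin{equation} \label{eq_cone}
\pi (\calW) = \calW \cap \calB \qquad \text{and} \qquad
\calS_{\pi (\calW)} \subseteq \calW.
\end{equation}
In particular $\pi (\calW)$ is an irreducible closed subset of $\calB$.

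\begin{lemma} \label{lemma_smooth}
For every closed $\GL (\bd)$-invariant subset $\calX$ of
$\mod_\Lambda (\bd)$ the morphism
\[
\mu_\calX : \GL (\bd) \times (\calX \cap \calE) \to \calX, \qquad
(g, N) \mapsto g N,
\]
is smooth.
\end{lemma}

\begin{proof}
Let $\bM$ be the scheme defined by the equations $M_\rho = 0$ of
$\mod_\Lambda (\bd)$. Let $\bE$ be its subscheme defined by the
vanishing of the lower left blocks and by the open condition that the
diagonal blocks form a separated pair. It is enough to show that the
action $\mu : \GL (\bd) \times \bE \to \bM$ is smooth. For then the
scheme $\mu^{-1} (\calX)$ is smooth over $\calX$, hence reduced, hence
equal to $\GL (\bd) \times (\calX \cap \calE)$.

We check the infinitesimal criterion~\cite[17.14.2]{EGA}. Let $R$ be a
finite dimensional commutative local $k$-algebra with maximal ideal
$\mathfrak{m}$, and let $0 \neq \varepsilon \in \mathfrak{m}$ satisfy
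$\varepsilon \mathfrak{m} = 0$. We are given $L \in \bM (R)$ and a point
$(\ol{g}, \ol{N})$ of $\GL (\bd) \times \bE$ over $R / (\varepsilon)$
such that $L$ reduces to $\ol{g} \ol{N}$. We have to lift
$(\ol{g}, \ol{N})$ to a point over $R$ which $\mu$ sends to $L$.

Lifting $\ol{g}$ and acting on $L$ by the inverse of the lift, we may
assume that $\ol{g} = 1$. Then the lower left block of $L_\alpha$ is
$\varepsilon Y_\alpha$ for a matrix $Y_\alpha$ over $k$. Let
$(U, V) \in \calB$ be the diagonal blocks of $L$ modulo $\mathfrak{m}$.
Since $\varepsilon \mathfrak{m} = 0$, the lower left blocks of the
equations $L_\rho = 0$ say that $Y \in \bbZ (U, V)$. But $[U, V]^1 = 0$,
so $Y_\alpha = V_\alpha h_{s_\alpha} - h_{t_\alpha} U_\alpha$ for some
$h$. Put $g = \left[ \begin{smallmatrix} 1 & 0 \\ \varepsilon h & 1
\end{smallmatrix} \right]$. The lower left block of $(g L)_\alpha$ is
\[
\varepsilon (Y_\alpha + h_{t_\alpha} U_\alpha - V_\alpha h_{s_\alpha})
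= 0,
\]
so $(g^{-1}, g L)$ is the required lift.
\end{proof}

\begin{proposition} \label{prop_branches}
Assume that $\calS$ is an irreducible component of $\calE$, and let
$\calC$ be an irreducible closed subset of $\calB$ of codimension one.
Then, for general $(U, V) \in \calC$, no module in
$\pi^{-1} (U, V) \setminus \calS$ lies in the closure of
$\GL (\bd) \calS$.
\end{proposition}

\begin{proof}
Let $\calB_0$ be the open subset of $\calB$ where $[V, U]^1$ is minimal.
The vector bundle $\pi^{-1} (\calB_0)$ is irreducible, and its closure
in $\calE$ contains the component $\calS$, so equals $\calS$. Hence
$[V, U]^1 = 0$ on $\calB_0$.

Since $\calC$ has codimension one in $\calP (\bd') \times
\calI (\bd'')$, it dominates at least one of the two factors. By
duality we may assume that it dominates $\calI (\bd'')$. Take $Q$ as in
Lemma~\ref{lemma_drop}, and let $e$ be the minimum of $[-, Q]^2$ on
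$\calI (\bd'')$. Every module in $\GL (\bd) \calS$ has a direct summand
from $\calI (\bd'')$. So $[-, Q]^2 \geq e$ on $\GL (\bd) \calS$ and, by
semicontinuity, on its closure.

For general $V \in \calI (\bd'')$, and hence for general
$(U, V) \in \calC$, we have $[V, Q]^2 = e$ and $(U', V) \in \calB_0$ for
some $U'$. Lemma~\ref{lemma_drop} then gives $[N, Q]^2 < e$ for all
$N \in \pi^{-1} (U, V) \setminus \calS$.
\end{proof}

\section{Proof of the main result} \label{sect_proof}

Let $\calV$ be an irreducible component of $\mod_\Lambda (\bd)$, and
suppose that its singular locus has an irreducible component $\calD$ of
codimension one in $\calV$. Both $\calV$ and $\calD$ are closed and
$\GL (\bd)$-invariant. Let $\calD_0$ be the open subset of $\calD$ where
$[M, M]$ is minimal. By~\eqref{subsect_separated} it contains a point
$M = U_0 \oplus V_0$ with $(U_0, V_0)$ separated. We use the notation of
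Section~\ref{sect_extensions} for $\bd' = \bdim U_0$ and
$\bd'' = \bdim V_0$.

Choose an irreducible component $\calF$ of $\calD \cap \calE$ containing
$M$, and put $\calC = \pi (\calF) = \calF \cap \calB$. The points
$N \in \calF$ with $\pi (N) \in \calD_0$ form an open subset of $\calF$
containing $M$. They satisfy $[N, N] \geq [\pi (N), \pi (N)]$, so they
lie in $\calS$ by~\eqref{eq_end}. Hence $\calF \subseteq \calS$,
and~\eqref{eq_cone} gives $\calF = \calS_\calC$.

Let $\calC_0$ be the dense open set of those regular points of $\calC$
at which $[V, U]^1$ attains its minimum on $\calC$. Then
$\pi^{-1} (\calC_0)$ is a vector bundle over $\calC_0$, so it is smooth
and irreducible. Denote its closure in $\calE$ by $\calT$. As
$\pi (\calT) = \calC$, the bundle $\pi^{-1} (\calC_0)$ is open in
$\calT$. Thus the points of $\calC_0$ are regular points of $\calT$, as
well as of $\calS$.

We now determine the irreducible components $\calW$ of
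$\calV \cap \calE$ which contain $\calC$. By~\eqref{eq_cone} such a
component contains $\calF = \calS_\calC$. Lemma~\ref{lemma_smooth} tells
us two things about it. First, $\mu_\calV$ is open, so
\begin{equation} \label{eq_dense}
\ol{\GL (\bd) \calW} = \calV.
\end{equation}
This implies that $\calW$ is an irreducible component of $\calE$.
Indeed, if $\calW \subseteq \calW' \subseteq \calE$ with $\calW'$
irreducible, then the irreducible set $\ol{\GL (\bd) \calW'}$ contains
the component $\calV$, whence $\calW' \subseteq \calV$ and
$\calW' = \calW$. Second, the smooth morphisms $\mu_\calV$ and
$\mu_\calD$ have the same fibres over the points of $\calD$. So at every
point of $\calD \cap \calE$ the local dimension of $\calV \cap \calE$
exceeds that of $\calD \cap \calE$ by one. At a general point of $\calF$
this gives
\begin{equation} \label{eq_dim}
\dim \calW \leq \dim \calF + 1 = \dim \calC + m + 1.
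\end{equation}
There are two possibilities.
\begin{enumerate}

\item[(a)]
If $\pi (\calW) = \calC$, then $\calW \cap \pi^{-1} (\calC_0)$ is dense
in $\calW$. Hence $\calW \subseteq \calT$, and so $\calW = \calT$.

\item[(b)]
If $\pi (\calW) \neq \calC$, then $\dim \pi (\calW) \geq \dim \calC + 1$.
The closed subset $\calS_{\pi (\calW)}$ of $\calW$ has dimension
$\dim \pi (\calW) + m$. Thus~\eqref{eq_dim} forces
$\calW = \calS_{\pi (\calW)}$ and $\dim \pi (\calW) = \dim \calC + 1$.
Hence $\calW \subseteq \calS$, so $\calW = \calS$ and $\calC$ has
codimension one in $\calB$.

\end{enumerate}

They cannot both occur. Indeed, if (b) occurs, then $\calS$ is a
component of $\calE$, and $\calV = \ol{\GL (\bd) \calS}$
by~\eqref{eq_dense}. If (a) occurs too, then
$\pi^{-1} (\calC_0) \subseteq \calV$. By Proposition~\ref{prop_branches}
the fibre of $\pi$ over a general point of $\calC$ is then contained in
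$\calS$. So $\calT \subseteq \calS_\calC \subsetneq \calS$, which is
impossible because $\calT$ is a component of $\calE$.

Consequently exactly one irreducible component of $\calV \cap \calE$
contains $\calC$, and it is $\calS$ or $\calT$. A general point of
$\calC$ is a regular point of this component and lies on no other one.
It is therefore a regular point of $\calV \cap \calE$, and, since
$\mu_\calV$ is smooth, a regular point of $\calV$. This contradicts the
inclusion $\calC \subseteq \calD$, and Theorem~\ref{theorem_main} is
proved. \qed

\end{document}
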